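\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\phi}{\varphi}

\title[Intrinsically Lipschitz sections and McShane's formula]{Extending intrinsically Lipschitz sections by McShane's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Donato and Le Donne that extends intrinsically Lipschitz sections as level sets. The defining map is the height function minus a McShane extension of it, so on each fiber it is the identity minus a contraction. The argument works in every codimension and also yields Vittone's theorem in Carnot groups. One constant in the original hypotheses, the opening of a cone, has to be corrected: we show by an example that the printed statement is false and that our opening is asymptotically optimal. We also give brief proofs of the accompanying compactness and Ahlfors regularity theorems.
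\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intrinsically Lipschitz graphs were introduced by Franchi, Serapioni, and Serra Cassano as a substitute for Lipschitz submanifolds in subRiemannian groups \cite{FSSC06, FS16}. Di Donato and Le Donne \cite{DDLD} observed that the notion needs neither a group law nor dilations. Their setting, which we keep throughout, consists of a metric space $(X,d)$, a topological space $Y$, and a continuous open surjection $\pi:X\to Y$.

\begin{defi}
Let $L\geq 1$ and $Y'\subset Y$. A map $\phi:Y'\to X$ is an \emph{intrinsically $L$-Lipschitz section over $Y'$} if $\pi\circ\phi=\mathrm{id}_{Y'}$ and
\begin{equation}\label{ILS}
d(\phi(y_1),\phi(y_2))\leq L\, d(\phi(y_1),\pi^{-1}(y_2)),\qquad \forall y_1,y_2\in Y'.
\end{equation}
When $Y'$ is not mentioned, it is all of $Y$.
\end{defi}

The main subject of this note is the extension theorem \cite[Theorem~1.4]{DDLD}, a metric version of a result of Vittone \cite{Vit22}. A map from $X$ to a metric space $Z$ is called \emph{$k$-biLipschitz on fibers} if it sends each fiber of $\pi$ onto $Z$ in a $k$-biLipschitz way. We write $|\cdot|$ for the maximum norm of $\R^m$.

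\begin{theorem}[Extensions as level sets, after Di Donato--Le Donne]\label{thmE}
Let $L\geq1$.

\noindent{\rm\bf(\ref{thmE}.i)} Let $f:X\to Z$ be $L$-Lipschitz and $L$-biLipschitz on fibers. Then each level set of $f$ is the image of an intrinsically $(1+L^2)$-Lipschitz section.

\noindent{\rm\bf(\ref{thmE}.ii)} Let $X$ be geodesic, $k\geq1$, and $A>k^2L$. Let $\rho:X\times X\to\R$ satisfy $d/k\leq\rho\leq kd$, and let $\tau:X\to\R^m$ be $k$-Lipschitz and $k$-biLipschitz on fibers. Denote by $\phi_t$ the section with image $\tau^{-1}(t)$, and set $\delta_p(x):=\rho(p,\phi_{\tau(p)}(\pi(x)))$. Suppose that, for each $p\in X$,
\begin{equation}\label{cone}
\delta_p \text{ is $k$-Lipschitz on } C_p:=\{|\tau-\tau(p)|\leq A\delta_p\}.
\end{equation}
Then, for each intrinsically $L$-Lipschitz section $\phi$ over a set $Y'\subset Y$, there is a map $f:X\to\R^m$ that vanishes on $\phi(Y')$ and is $K$-Lipschitz and $K$-biLipschitz on fibers, where
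\[
K:=\max\Big\{1+k^2L,\ \frac{k^2A}{A-k^2L}\Big\}.
\]
Hence $\phi$ extends to an intrinsically Lipschitz section over $Y$, with image $f^{-1}(0)$.
\end{theorem}

In \cite{DDLD} one has $m=1$ and the extra assumption that each $\phi_t$ is intrinsically $k$-Lipschitz. For $A\geq k^2(L+1)$ our constant $K$ is at most $k^2(L+1)$, which is less than the constant $2k(Lk+2)$ given there.

We stress one further difference. In \cite{DDLD}, condition \eqref{cone} is required only for the opening $A=kL$, and \emph{with that opening the statement is false}, whatever the value of $K$. Indeed, for all $k,L\geq2$, Example~\ref{example} satisfies \eqref{cone} with $A=(k^2-2)(L-1)$, together with all the other assumptions of \cite{DDLD}, and its section $\phi$ has no intrinsically Lipschitz extension. For $k=3$ and $L=2$ this opening already exceeds $kL$. The example also shows that the threshold $k^2L$ is asymptotically optimal as $k,L\to\infty$.

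The proof of (\ref{thmE}.ii) consists of one formula. We extend $\tau|_{\phi(Y')}$ to a map $g$ by McShane's infimum \cite{McS34}, measuring distances with a gauge in which the fibers are shortened. Then $g$ is a contraction on each fiber, and $f$ is a multiple of $\tau-g$. No function is defined by cases, and no orientation of the fibers or monotonicity along them is needed. This is why the codimension plays no role.

\medskip

For completeness, we also prove the other two general theorems of \cite{DDLD}, namely Theorems~1.2 and~1.3 there. Their statements need no change.

\begin{theorem}[Compactness, after Di Donato--Le Donne]\label{thmC}
\leavevmode

\noindent{\rm\bf(\ref{thmC}.i)} Intrinsically Lipschitz sections are continuous.

Suppose now that $X$ has compact closed balls. Given $L\geq1$, $y_0\in Y$, and $E\subset X$ compact, let $\mathcal A$ be the family of intrinsically $L$-Lipschitz sections that send $y_0$ into $E$.

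\noindent{\rm\bf(\ref{thmC}.ii)} The restrictions of the members of $\mathcal A$ to a compact set $E'\subset Y$ form an equibounded, equicontinuous, and uniformly closed family.

\noindent{\rm\bf(\ref{thmC}.iii)} The family $\mathcal A$ is compact for the uniform convergence on compact sets.
\end{theorem}

Given a measure $\mu$ on $Y$ and $Q>0$, we call a section $\phi$ \emph{locally $Q$-Ahlfors regular} if, for each $x\in\phi(Y)$, the quantity $\phi_*\mu(B(x,r)\cap\phi(Y))$ is comparable to $r^Q$ for all small $r$, with constants depending on $x$.

\begin{theorem}[Ahlfors regularity, after Di Donato--Le Donne]\label{thmA}
Suppose that, whenever $\pi(x)=\pi(x')$ and $r_0>0$, there is $C>0$ with
\begin{equation}\label{measure}
\mu(\pi(B(x,r)))\leq C\mu(\pi(B(x',r))),\qquad\forall r\in(0,r_0).
\end{equation}
If one intrinsically Lipschitz section is locally $Q$-Ahlfors regular, then all of them are.
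\end{theorem}

\textbf{Section~\ref{sec2}} records the continuity of sections. \textbf{Section~\ref{sec3}} gives the proof of Theorem~\ref{thmE}, followed by the counterexample. \textbf{Section~\ref{sec4}} treats Theorems~\ref{thmC} and~\ref{thmA}. In \textbf{Section~\ref{sec5}} we recover Vittone's theorem.

\section{Intrinsically Lipschitz sections}\label{sec2}

Let $\phi$ be an intrinsically $L$-Lipschitz section and let $x\in\phi(Y)$. By \eqref{ILS} we have $d(x,\phi(\pi(x')))\leq Ld(x,x')$ for all $x'\in X$. Together with $\pi\circ\phi=\mathrm{id}_Y$, this gives the inclusions of \cite[Section~2.6]{DDLD}:
\begin{equation}\label{balls}
\pi(B(x,r/L))\subset\phi^{-1}(B(x,r))\subset\pi(B(x,r)),\qquad\forall r>0.
\end{equation}
Since $\pi$ is open, the first inclusion shows that $\phi$ is continuous. This proves (\ref{thmC}.i).

\section{Level sets and extensions}\label{sec3}

Extension theorems in codimension one can be found in \cite{Vit12, FS16, NY18}. The idea of obtaining $f$ as an envelope of functions attached to the points of the graph comes from Vittone \cite{Vit22} and is also used in \cite{DDLD}; see Remark~\ref{compare} for the precise relation with our formula. The easy part (\ref{thmE}.i) is proved as in \cite{DDLD}.

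\subsection{Proof of the extension theorem}

\begin{proof}[Proof of Theorem~\ref{thmE}.i]
Given $z_0\in Z$, let $\phi(y)$ be the only point of $\pi^{-1}(y)$ at which $f=z_0$. For $x\in\phi(Y)$ and $x'\in\pi^{-1}(y)$ we have
\[
d(x,\phi(y))\leq d(x,x')+Ld(f(x'),z_0)\leq(1+L^2)\,d(x,x'),
\]
because $z_0=f(x)$. Now take the infimum over $x'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}.ii]
We may assume that $S:=\phi(Y')$ is not empty, since otherwise $f=\tau/k$ works. Put $\theta:=k^2L/A<1$ and $D_p:=\max\{|\tau-\tau(p)|,A\delta_p\}$. We define
\begin{equation}\label{formula}
f:=\frac{\tau-g}{k},\qquad g_i:=\inf_{p\in S}\big(\tau_i(p)+\theta D_p\big),\quad i=1,\dots,m.
\end{equation}

\emph{(a) The map $f$ vanishes on $S$.} For $p,q\in S$, the point $\phi_{\tau(p)}(\pi(q))$ lies in the fiber of $q$, so \eqref{ILS} gives
\begin{equation}\label{onS}
|\tau(q)-\tau(p)|\leq kL\,d\big(p,\phi_{\tau(p)}(\pi(q))\big)\leq k^2L\,\delta_p(q)\leq\theta D_p(q).
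\end{equation}
Since $D_q(q)=0$, it follows that $g(q)=\tau(q)$.

\emph{(b) The map $f$ is $K$-Lipschitz.} The function $\delta_p=\delta_p|_{C_p}\circ\phi_{\tau(p)}\circ\pi$ is continuous, by \eqref{cone} and Section~\ref{sec2}. Thus $C_p$ and $\{|\tau-\tau(p)|\geq A\delta_p\}$ are closed sets covering $X$. On them $D_p$ equals $A\delta_p$ and $|\tau-\tau(p)|$, respectively, so it is $kA$-Lipschitz on each. A geodesic from one set to the other meets their intersection, hence $D_p$ is $kA$-Lipschitz on $X$. So $g_i$ is an infimum of $k^3L$-Lipschitz functions, and it is finite on $S$. Therefore $g$ is finite and $k^3L$-Lipschitz, and $f$ is $(1+k^2L)$-Lipschitz.

\emph{(c) The map $f$ is $K$-biLipschitz on fibers.} If $\pi(x)=\pi(x')$, then $\delta_p(x)=\delta_p(x')$ for all $p$, and so
\begin{equation}\label{contraction}
|g(x)-g(x')|\leq\theta\,|\tau(x)-\tau(x')|.
\end{equation}
Thus, in the coordinate $\tau$ on a fiber, $kf$ is the identity of $\R^m$ minus a $\theta$-contraction. It is onto by Banach's fixed point theorem, and
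\[
|f(x)-f(x')|\geq\frac{1-\theta}{k}\,|\tau(x)-\tau(x')|\geq\frac{1-\theta}{k^2}\,d(x,x')\geq\frac{d(x,x')}{K}.\qedhere
\]
\end{proof}

\subsection{The opening of the cone}

\begin{rem}\label{compare}
The function defined by three cases in \cite[Section~5]{DDLD} can be rewritten as $2(\tau-\tau(p))-D_p$ with $A=kL$. So, for $m=1$ and $\theta=1/2$, our map $2kf$ is the envelope considered there, with the opening changed to $2k^2L$. The factor $2k$ is lost in the last two displays of that section: the first replaces $d$ by $\rho$, and the second evaluates $2(\tau-\tau(p))-A\delta_p$ as $2(\tau-\tau(p)-A\delta_p)$.

If $d\leq\rho$, one saves a factor $k$ in \eqref{onS}, and our proof with $\theta=kL/A$ gives an extension for every $A>kL$. We make no claim about the endpoints $A=k^2L$ in general and $A=kL$ when $d\leq\rho$.
\end{rem}

In the next example, pairs of points of the graph are almost joined by a third fiber, on which no value of an extension can be close to both.

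\begin{exa}\label{example}
Fix $k,L\geq2$. Put $A:=(k^2-2)(L-1)$, $\sigma:=1/(L-1)\leq1$, and $r_n:=1/n!$. For $n\in\N=\{1,2,\dots\}$ and $h\in\R$ let
\[
w_{2n-1}(h):=\sigma\min\{r_n,\,|h|+r_{n+1}\},\qquad w_{2n}(h):=w_{2n-1}(h-r_n).
\]
The functions $w_i$ are positive, $\sigma$-Lipschitz, and tend uniformly to $0$. Let $Y:=[0,1]^{\N}$, with the product topology, and let
\[
X:=\{(z,h)\in\ell^\infty\times\R\,:\,0\leq z_i\leq w_i(h)\text{ for all }i\},
\]
with the supremum distance. The map $\Phi(y,h):=((y_iw_i(h))_i,h)$ is a homeomorphism from $Y\times\R$ onto $X$, so $\pi(\Phi(y,h)):=y$ defines a continuous open surjection. The space $X$ is geodesic, because replacing each $z_i$ by $\min\{z_i,w_i(h)\}$ is a $1$-Lipschitz retraction of the convex set $\{z\geq0\}$ onto $X$.

Take $\rho:=d/k$ and $\tau(z,h):=kh$. The coordinate $h$ is $1$-Lipschitz and maps each fiber isometrically onto $\R$. Hence $\tau$ is $k$-Lipschitz and $k$-biLipschitz on fibers. By (\ref{thmE}.i) applied to $h$, the sections $\phi_t$ are intrinsically Lipschitz with constant $2\leq k$.

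\emph{Condition \eqref{cone} holds.} Let $p=\Phi(u,s)$ and $x=\Phi(y,h)\in C_p$. We have $k\delta_p(x)=\max_i w_i(s)|y_i-u_i|$; let $i$ attain this maximum. Since $k|h-s|\leq A\delta_p(x)\leq Aw_i(s)/k$, we get
\[
w_i(h)\geq w_i(s)-\sigma|h-s|\geq 2w_i(s)/k^2.
\]
Consequently, for every $x'=\Phi(y',h')$,
\begin{align*}
\delta_p(x)-\delta_p(x')&\leq\frac{w_i(s)}{k}\,|y_i-y_i'|\leq\frac k2\,w_i(h)\,|y_i-y'_i|\\
&\leq\frac k2\big(|y_iw_i(h)-y_i'w_i(h')|+|w_i(h')-w_i(h)|\big)\leq k\,d(x,x').
\end{align*}
If also $x'\in C_p$, we may exchange $x$ and $x'$, and \eqref{cone} follows.

\emph{An intrinsically $L$-Lipschitz section.} Let $e_i\in Y$ be the $i$-th unit sequence. Over $Y':=\{e_{2n-1}+e_{2n}:n\in\N\}$ consider the section $\phi$ with values $q_n:=\Phi(e_{2n-1}+e_{2n},r_n)$. Let $n<j$. All coordinates of $q_n$ and $q_j$ lie in $[0,r_n]$, so $d(q_n,q_j)\leq r_n$. It suffices to show that each of the two points is at distance at least $r_n/L$ from the fiber of the other.

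The coordinate $z_{2n-1}$ vanishes on the fiber of $q_j$, and at $q_n$ it equals $\sigma r_n\geq r_n/L$. Conversely, let $(z,h)$ be a point in the fiber of $q_n$, at distance $R$ from $q_j$. Then $h\leq r_j+R\leq r_{n+1}+R$, and so $R\geq z_{2n}=w_{2n}(h)\geq\sigma(r_n-R)$. This means $R\geq r_n/L$.

\emph{There is no extension.} The fiber over $e_{2n-1}$ contains the points $\Phi(e_{2n-1},r_n)$ and $\Phi(e_{2n-1},0)$, which lie within distance $r_{n+1}$ of $q_n$ and $q_{n+1}$, respectively. If $\psi:Y\to X$ were an intrinsically $L'$-Lipschitz extension of $\phi$, then $\psi(e_{2n-1})$ would lie within distance $L'r_{n+1}$ of both $q_n$ and $q_{n+1}$. We would get
\[
n\,r_{n+1}=r_n-r_{n+1}\leq d(q_n,q_{n+1})\leq2L'r_{n+1},\qquad\forall n\in\N,
\]
which is absurd. By (\ref{thmE}.i), no Lipschitz map that is biLipschitz on fibers, with any constant $K$, vanishes on $\phi(Y')$.
\end{exa}

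\section{Compactness and Ahlfors regularity}\label{sec4}

The proof of compactness in \cite{DDLD} goes through a uniform openness property of $\pi$, the Ascoli--Arzel\`a theorem, and a diagonal argument. We use instead Tychonoff's theorem and the continuity of the evaluation map.

\begin{proof}[Proof of Theorem~\ref{thmC}.ii and \ref{thmC}.iii]
Assume $\mathcal A\neq\emptyset$ and give it the topology of pointwise convergence. By \eqref{ILS},
\begin{equation}\label{two}
d(\psi(y),\psi(y'))\leq L\,d(\psi(y),\phi(y')),\qquad\forall\phi,\psi\in\mathcal A,\ \forall y,y'\in Y.
\end{equation}
Fixing $\phi$ and taking $y=y_0$, we see that $\mathcal A$ is pointwise bounded. The fibers of $\pi$ are closed, being level sets of the continuous map $\phi\circ\pi$, so the conditions defining $\mathcal A$ are closed in $X^Y$. By Tychonoff's theorem, $\mathcal A$ is compact.

As $(\psi,y')\to(\phi,y)$, the right-hand side of \eqref{two} tends to $0$, and hence $\psi(y')\to\phi(y)$. Thus the evaluation map $\mathcal A\times Y\to X$ is continuous. By the tube lemma, it is continuous in either variable uniformly when the other ranges in a compact set. For the compact set $\mathcal A$, this is equicontinuity. For a compact set $E'\subset Y$, it says that $\psi\mapsto\psi|_{E'}$ is continuous for the uniform distance. As $E'$ is arbitrary, (\ref{thmC}.iii) follows. Moreover, the restrictions to $E'$ form a compact set for the uniform distance, hence a closed and bounded one.
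\end{proof}

The next argument is that of \cite{DDLD}, in condensed form.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{balls}, an intrinsically Lipschitz section $\phi$ is locally $Q$-Ahlfors regular if and only if, for each $x\in\phi(Y)$, the quantity $\mu(\pi(B(x,r)))$ is comparable to $r^Q$ for small $r$. By \eqref{measure}, this property of $x$ depends only on $\pi(x)$. Hence the condition does not depend on $\phi$.
\end{proof}

\section{Applications to groups}\label{sec5}

Let $G=N\rtimes H$ be a Carnot group with its Carnot--Carath\'eodory distance, where $N$ and $H$ are homogeneous subgroups and $H$ is horizontal. We identify $H$ with $\R^m$ by exponential coordinates and write $x=\pi_N(x)\,\tau(x)$ with $\pi_N(x)\in N$ and $\tau(x)\in H$. Then $\tau$ is a homomorphism. Fix a homogeneous norm $\|\cdot\|$ that is smooth away from $1_G$. A set $S\subset G$ is an intrinsically Lipschitz graph over a subset of $N$, in the sense of \cite{FS16}, if for some $C>0$
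\begin{equation}\label{FSSC}
|\tau(q)-\tau(p)|\leq C\,\|\pi_N(p^{-1}q)\|,\qquad\forall p,q\in S.
\end{equation}
Formula \eqref{formula} gives the implication (a)$\Rightarrow$(b) of \cite[Theorem~1.4]{Vit22}, of which \cite{DDLD} considers the case $m=1$.

\begin{theorem}[Vittone]
If $S\neq\emptyset$ satisfies \eqref{FSSC}, then there is a Lipschitz map $f:G\to\R^m$ that vanishes on $S$ and satisfies
\[
\langle f(xv)-f(x),v\rangle\geq\tfrac12\langle v,v\rangle,\qquad\forall x\in G,\ \forall v\in H.
\]
\end{theorem}

\begin{proof}
Let $\theta:=1/(2\sqrt m)$ and $D:=\max\{|\tau|,\,C\|\pi_N\|/\theta\}$. Near each point of $H\setminus\{1_G\}$ we have $D=|\tau|$, while $\|\pi_N\|$ is smooth outside $H$. So $D$ is locally Lipschitz on $G\setminus\{1_G\}$ in coordinates, and therefore also for $d$. Since $D$ is homogeneous of degree one and the unit sphere is compact, the local Lipschitz constant is uniform. As $D$ is continuous and a geodesic meets $1_G$ at most once, $D$ is Lipschitz on $G$. The same reasoning applies to $\tau$.

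Define $g$ as in \eqref{formula} with $D_p(x):=D(p^{-1}x)$, and let $f:=\tau-g$. By \eqref{FSSC} we have $|\tau(q)-\tau(p)|\leq\theta D_p(q)$ for $p,q\in S$. Hence $f$ vanishes on $S$, and it is finite and Lipschitz. Since $\pi_N(p^{-1}xv)=\pi_N(p^{-1}x)$, we get $|g(xv)-g(x)|\leq\theta|v|$, as in \eqref{contraction}. Thus $\langle g(xv)-g(x),v\rangle\leq\frac12\langle v,v\rangle$, while $\tau(xv)-\tau(x)=v$.
\end{proof}

\end{document}
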